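\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Observation}{Observation}

\newcommand{\boxi}{\mathrm{box}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}

\begin{document}
\title{A short proof of the treewidth bound\\for intersections of cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\dim_{COG}(G)$ (resp.\ $\dim_{TH}(G)$) be the least number of cographs (resp.\ threshold graphs) on $V(G)$ whose common edges are exactly the edges of $G$. Chacko and Francis proved that $\dim_{COG}(G)\leq\tw(G)+2$, where $\tw(G)$ is the treewidth of $G$. We give a short inductive proof that uses only the definition of a tree decomposition and the recursive definition of cographs. The induction shows a little more: $d$ cographs suffice if all bags have at most $d$ vertices and the bags at which the tree branches have fewer than $d$. Their bounds $\dim_{TH}(G)\leq\pw(G)+1$ in terms of pathwidth and $\dim_{COG}(F)\leq 2$ for forests follow from the same lemma. We also include a brief proof of their bound $\dim_{TH}(G)\leq\chi(G)\cdot\boxi(G)$ in terms of chromatic number and boxicity.
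\end{abstract}

\section{Introduction}

We consider only finite simple graphs. If $G,G_1,\ldots,G_k$ have the same vertex set and $E(G)=E(G_1)\cap\cdots\cap E(G_k)$, we write $G=G_1\cap\cdots\cap G_k$ and call $G$ the \emph{intersection} of $G_1,\ldots,G_k$. The following notion is due to Kratochv\'il and Tuza~\cite{kt}.

\begin{Definition}[Intersection dimension~\cite{kt}]
For a graph class $\mathcal{A}$, the number $\dim_{\mathcal{A}}(G)$ is the least positive integer $k$ such that $G$ is the intersection of $k$ members of $\mathcal{A}$.
\end{Definition}

When $\mathcal{A}$ is the class of interval graphs, this is the boxicity $\boxi(G)$, and Chandran and Sivadasan~\cite{cs} showed that it is at most $\tw(G)+2$. Chacko and Francis~\cite{cf} studied the class $COG$ of cographs and the class $TH$ of threshold graphs. They proved that every graph $G$ satisfies
\begin{itemize}
\item $\dim_{COG}(G)\leq\tw(G)+2$,
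\item $\dim_{TH}(G)\leq\pw(G)+1$, and
\item $\dim_{TH}(G)\leq\chi(G)\cdot\boxi(G)$.
\end{itemize}
Later, Francis, Majumder and Mathew~\cite{fmm} showed that $\dim_{TH}(G)\leq 2(\tw(G)+1)$.

Our main concern is the first of the three bounds, for which the only earlier proof that we know of is the one in~\cite{cf}. That proof completes $G$ to a chordal graph, colours the completion optimally, and derives a partial order on $V(G)$ from a rooted tree decomposition. The colouring and the order define $\tw(G)+2$ graphs of two kinds. Each kind is then shown to contain no induced path on four vertices, by examining the possible orientations of such a path or of its complement.

We replace these steps with one induction. Each vertex that has been deleted from the root bag is assigned a cograph, and the hypothesis says that \emph{the neighbours of the deleted vertex are universal in its cograph}. This allows the vertex to be put back with its correct neighbourhood. The hypothesis is also preserved by joins, which allows the branches of the decomposition to be combined. The graphs obtained are cographs by construction, so no forbidden subgraph has to be excluded. The same induction gives the pathwidth bound, as well as the bound for forests, which has a separate construction and proof in~\cite{cf}.

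The plan of using one graph for each vertex of a bag, and one more to separate the branches, comes from~\cite{cf}, where it is traced to~\cite{cs}. Our labels play the part of the colours in those papers, and unwinding our induction gives graphs closely related to those of~\cite{cf}. Induction over a rooted tree decomposition is of course a standard device. Our contribution is the hypothesis above, the shorter proof that it permits, and the resulting refinement for small branching bags.

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:tw} contains the induction and its consequences. The third bound is proved in Section~\ref{sec:box}, and Section~\ref{sec:conclusion} ends with a question.

\section{Preliminaries}\label{sec:prelim}

We write $N(u)$ for the set of neighbours of $u$ in $G$, $G[S]$ for the subgraph induced by $S$, and $G-S$ for $G[V(G)\setminus S]$. A vertex is \emph{isolated} if it is adjacent to no other vertex, and \emph{universal} if it is adjacent to every other vertex. The \emph{join} of vertex-disjoint graphs is their disjoint union together with all edges between vertices of different graphs.

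\begin{Definition}[see~\cite{cls,ch}]
A \emph{cograph} is a graph that can be built from single vertices by disjoint unions and joins. A \emph{threshold graph} is a graph that can be built by adding vertices one at a time, each of which is isolated or universal when it is added.
\end{Definition}

The graph with no vertices is taken to belong to both classes. Both classes are closed under adding an isolated or a universal vertex. They are also closed under deleting vertices, since those vertices can be left out of the construction.

\begin{Observation}\label{obs:add}
Let $U$ be a set of universal vertices of a cograph (resp.\ threshold graph) $H$. Adding to $H$ a new vertex $v$ with neighbourhood $U$ gives a cograph (resp.\ threshold graph).
\end{Observation}
\begin{proof}
Start with $H-U$, add $v$ as an isolated vertex, and then add the vertices of $U$ one at a time as universal vertices.
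\end{proof}

A \emph{tree decomposition} $(T,f)$ of $G$ consists of a tree $T$ and a \emph{bag} $f(x)\subseteq V(G)$ for each node $x$ of $T$, such that:
\begin{enumerate}
\item\label{p:conn} the nodes whose bags contain any given vertex of $G$ form a nonempty subtree of $T$, and
\item\label{p:edge} the two ends of any edge of $G$ lie together in some bag.
\end{enumerate}
Its \emph{width} is one less than the size of its largest bag. The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$, and the \emph{pathwidth} $\pw(G)$ is the least width of one in which $T$ is a path.

\section{Bounds from tree decompositions}\label{sec:tw}

Call a node of a rooted tree \emph{branching} if it has at least two children. For a positive integer $d$, we say that a rooted tree decomposition is \emph{$d$-narrow} if every bag has at most $d$ vertices and the bag of every branching node has fewer than $d$ vertices.

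\begin{Lemma}\label{lem:main}
Let $(T,f)$ be a $d$-narrow tree decomposition of $G$ with root $r$. Let $B\subseteq f(r)$, and let the vertices $b\in B$ have distinct labels $\ell(b)\in\{1,\ldots,d\}$. Then there are cographs $G_1,\ldots,G_d$ such that $G-B=G_1\cap\cdots\cap G_d$ and
\begin{equation}\tag{$*$}
\text{for each $b\in B$, all vertices of $N(b)\setminus B$ are universal in $G_{\ell(b)}$.}
\end{equation}
If $T$ has no branching node, then $G_1,\ldots,G_d$ can be chosen to be threshold graphs.
\end{Lemma}
\begin{proof}
We use induction on $|V(T)|+|V(G)\setminus B|$.

\medskip
\noindent\textit{Case 1: there is a vertex $v\in f(r)\setminus B$.}
Since $|B|<|f(r)|\leq d$, we can give $v$ an unused label $\ell(v)$. Take the $d$ cographs given by the induction hypothesis for $B\cup\{v\}$. Add $v$ to the one with index $\ell(v)$ with neighbourhood $N(v)\setminus B$, and add $v$ to the others as a universal vertex. The new graphs are cographs, by $(*)$ for $v$ and Observation~\ref{obs:add}, and their intersection is $G-B$. For $b\in B$, the graph with index $\ell(b)$ has only gained a universal vertex, so $(*)$ holds.

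\medskip
\noindent\textit{Case 2: $B=f(r)$.}
Let $T_1,\ldots,T_s$ be the subtrees rooted at the children of $r$. If $s=0$, then $G-B$ has no vertices and there is nothing to prove. Otherwise, let $V_j$ be the union of the bags of $T_j$, and let $X_j=V_j\setminus B$. By property~\ref{p:conn}, the sets $X_j$ partition $V(G)\setminus B$, and $V_j\cap B$ is contained in the root bag of $T_j$. By property~\ref{p:edge}, the ends of any edge that meets $X_j$ lie in a bag of $T_j$. Hence $G-B$ is the disjoint union of the graphs $G[X_j]$, and the bags of $T_j$ form a $d$-narrow tree decomposition of $G[V_j]$.

Apply the induction hypothesis to $G[V_j]$ and the set $V_j\cap B$, keeping the labels, to get cographs $G^j_1,\ldots,G^j_d$ whose intersection is $G[X_j]$. Define the cograph
\[
G_i=\begin{cases}
\text{the join of }G^1_i,\ldots,G^s_i&\text{if $i$ is the label of a vertex of $B$,}\\
\text{the disjoint union of }G^1_i,\ldots,G^s_i&\text{otherwise.}
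\end{cases}
\]
If $s\geq 2$, then $|B|<d$, so at least one $G_i$ is a disjoint union. Thus, for every $s$, the intersection of $G_1,\ldots,G_d$ is $G-B$. If $b\in B$ has a neighbour $u\in X_j$, then $b\in V_j\cap B$. So $u$ is universal in $G^j_{\ell(b)}$, and hence in the join $G_{\ell(b)}$. This proves $(*)$.

\medskip
If $T$ has no branching node, then $s\leq 1$ in Case~2, and no graphs are combined there. Since Observation~\ref{obs:add} also holds for threshold graphs, the same induction then produces threshold graphs.
\end{proof}

Taking $B=\emptyset$, we see that a graph with a $d$-narrow tree decomposition is the intersection of $d$ cographs. The following two theorems of Chacko and Francis~\cite{cf} are special cases.

\begin{Theorem}\label{thm:tw}
Every graph $G$ satisfies $\dim_{COG}(G)\leq\tw(G)+2$.
\end{Theorem}
\begin{proof}
A tree decomposition of width $\tw(G)$, rooted anywhere, is $(\tw(G)+2)$-narrow. Apply Lemma~\ref{lem:main} with $B=\emptyset$.
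\end{proof}

\begin{Theorem}\label{thm:pw}
Every graph $G$ satisfies $\dim_{TH}(G)\leq\pw(G)+1$.
\end{Theorem}
\begin{proof}
Take a decomposition of width $\pw(G)$ whose tree is a path, and root it at an end. It has no branching node and is $(\pw(G)+1)$-narrow. Apply Lemma~\ref{lem:main} with $B=\emptyset$.
\end{proof}

For forests, Theorem~\ref{thm:tw} gives only three cographs. The sharp bound of~\cite{cf} also follows from the lemma.

\begin{Corollary}\label{cor:forest}
Every forest $F$ satisfies $\dim_{COG}(F)\leq 2$.
\end{Corollary}
\begin{proof}
Add edges to $F$ to make it a tree, choose a root, and subdivide every edge once. Give each original vertex $u$ the bag $\{u\}$, and give the node subdividing $uv$ the bag $\{u,v\}$. This is a $2$-narrow tree decomposition of $F$.
\end{proof}

\section{The bound from boxicity and chromatic number}\label{sec:box}

For completeness we prove the remaining bound, which is independent of Section~\ref{sec:tw}. We use the same threshold graphs as~\cite{cf}, but describe each by an order in which its vertices can be added. Threshold supergraphs are also obtained from vertex orderings in~\cite{fmm}.

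\begin{Theorem}\label{thm:box}
Every graph $G$ satisfies $\dim_{TH}(G)\leq\chi(G)\cdot\boxi(G)$.
\end{Theorem}
\begin{proof}
Write $G$ as the intersection of $\boxi(G)$ interval graphs, and let $[\alpha_j(u),\beta_j(u)]$ be the interval of $u$ in the $j$-th of them. Fix a proper colouring of $G$ with $\chi(G)$ colours. For each colour class $S$ and each $j$, place every $u\in S$ at the point $\beta_j(u)$ and every $u\notin S$ at the point $\alpha_j(u)$. List the vertices from left to right, putting those outside $S$ first in case of a tie. Let $H_{S,j}$ be the graph in which two vertices are non-adjacent exactly when the earlier one is in $S$. Reading the list backwards shows that $H_{S,j}$ is a threshold graph.

Suppose that $u$ precedes $v$ and $uv\notin E(H_{S,j})$. Then $u\in S$, and either $v\in S$ or $\beta_j(u)<\alpha_j(v)$. In both cases $uv\notin E(G)$. Conversely, if $u$ and $v$ are distinct and non-adjacent in $G$, then we may assume that $\beta_j(u)<\alpha_j(v)$ for some $j$. For this $j$ and the class $S$ containing $u$, the vertex $u$ precedes $v$, so $uv\notin E(H_{S,j})$. Thus $G$ is the intersection of the $\chi(G)\cdot\boxi(G)$ graphs $H_{S,j}$.
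\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lemma~\ref{lem:main} uses $\tw(G)+1$ cographs for the vertices of a bag, and it calls for one more only when the decomposition branches at a bag of $\tw(G)+1$ vertices. This can be avoided for forests, as Corollary~\ref{cor:forest} shows. The bound $\tw(G)+1$ would be attained by long paths and, by a result of~\cite{cf}, by cycles on at least seven vertices. We do not know whether it holds in general.
\medskip

\noindent\textbf{Question.} Is $\dim_{COG}(G)\leq\tw(G)+1$ for every graph $G$?

\begin{thebibliography}{9}

\bibitem{cf}
D.~Chacko and M.~C. Francis, \emph{Representing graphs as the intersection of cographs and threshold graphs}, Electron. J. Combin., 28(3) (2021), P3.11. arXiv:2001.00798.

\bibitem{cs}
L.~S. Chandran and N.~Sivadasan, \emph{Boxicity and treewidth}, J. Combin. Theory Ser. B, 97 (2007), pp.~733--744.

\bibitem{ch}
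V.~Chv\'atal and P.~L. Hammer, \emph{Aggregation of inequalities in integer programming}, Ann. Discrete Math., 1 (1977), pp.~145--162.

\bibitem{cls}
D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham, \emph{Complement reducible graphs}, Discrete Appl. Math., 3 (1981), pp.~163--174.

\bibitem{fmm}
M.~C. Francis, A.~Majumder, and R.~Mathew, \emph{Some bounds on the threshold dimension of graphs}, Electron. J. Combin., 32(1) (2025), P1.33. See also arXiv:2202.12325.

\bibitem{kt}
J.~Kratochv\'il and Zs.~Tuza, \emph{Intersection dimensions of graph classes}, Graphs Combin., 10 (1994), pp.~159--168.

\end{thebibliography}

\end{document}
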